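\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\ph}{ph}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\argmin}{argmin}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Instance optimal phase retrieval from coded diffraction patterns}
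\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Instance optimality in sparse phase retrieval is known for Gaussian matrices, whereas optical instruments record Fourier magnitudes. We prove that coded diffraction patterns give the same guarantees with the same order of measurements. Suppose that the sparsity basis is incoherent with the mask, as in random convolution, and that $k\lesssim n/\log^4n$. Then $O(k\log(en/k))$ randomly chosen magnitudes of a \emph{single} pattern make phaseless $\ell_1$-minimization $(2,1)$- and $(1,1)$-instance optimal for all $x\in\C^n$, and robust to arbitrary noise. A prescribed set of $O(k\log^4n)$ magnitudes also suffices, and attains the optimal condition number to any fixed accuracy. For an arbitrary basis, $O(\log^3n)$ masks are enough. In the incoherent case we also give a \emph{polynomial-time} decoder with the same error bounds, which reads $O(k\log(en/k))$ magnitudes in total from polylogarithmically many modulations of one mask. The main tool is a uniform law of large numbers for nonlinear functions of a masked Fourier transform.
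\end{abstract}

\maketitle

\section{Introduction}

Let $x\in\C^n$ be an unknown signal that is close to the set
\[
\Sigma_k:=\{z\in\C^n:\|z\|_0\le k\}.
\]
Its distance from this set is the \emph{best $k$-term approximation error}
\[
\sigma_k(x)_q:=\min_{z\in\Sigma_k}\|x-z\|_q .
\]
In phase retrieval we observe $y=|Ax|+e$, where $A\in\C^{m\times n}$, the modulus is taken entrywise, and $e\in\R^m$ is noise. The data do not determine a global phase, so errors are measured by $\dist_q(z,x):=\min_{|c|=1}\|cz-x\|_q$. We write $\dist:=\dist_2$ and
\[
\err_k(z,x):=\dist(z,x)+k^{-1/2}\dist_1(z,x).
\]
The entries of our matrices have variance of order one. With this normalization, we call a decoder $\Delta:\R^m\to\C^n$ \emph{robustly instance optimal of order $k$} if
\begin{equation}\label{eq:io}
\err_k\big(\Delta(|Ax|+e),x\big)\le C\Big(\frac{\sigma_k(x)_1}{\sqrt k}+\frac{\|e\|_2}{\sqrt m}\Big)
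\quad\text{for all }x\in\C^n,\ e\in\R^m,
\end{equation}
with $C$ independent of $k,m,n$. For $e=0$ this is $(2,1)$- and $(1,1)$-instance optimality in the sense of Cohen, Dahmen and DeVore \cite{CDD}.

Xia and Xu \cite{XX} proved that phaseless $\ell_1$-minimization has both properties for a complex Gaussian matrix with $O(k\log(en/k))$ rows. The instruments that motivate phase retrieval, however, apply a mask and a Fourier transform to the signal. The purpose of this paper is to prove instance optimality for such measurements, with the optimal number of samples.

\subsection{Linear measurements}
When $Ax$ itself is observed, instance optimality follows from the restricted isometry property, which Gaussian matrices have for $m\gtrsim k\log(en/k)$; see \cite{CDD,FR}. The linear counterpart of our single-mask model is subsampled random convolution \cite{Rom}. Krahmer, Mendelson and Rauhut \cite{KMR} proved the restricted isometry property for any prescribed set of $m\gtrsim k\log^2k\log^2n$ samples. For random samples, Mendelson, Rauhut and Ward \cite{MRW} obtained stable recovery at the Gaussian rate when $k\lesssim\sqrt{n/\log n}$, and with additional logarithmic factors up to $k\asymp n/\log^4n$. One-bit observations of a random convolution were treated for small sparsity in \cite{DJR}, and with random dithering in \cite{DM}.

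\subsection{Phaseless measurements}
For Gaussian matrices, instance optimality of phaseless $\ell_1$-minimization is due to Gao, Wang and Xu \cite{GWX} over $\R$ and to Xia and Xu \cite{XX} over $\C$. The latter proof uses a phaseless bi-Lipschitz condition. Its condition number is at least $\beta_0:=\sqrt{4/(4-\pi)}$ for every matrix, and Gaussian matrices approach this value \cite{XXX}. The decoder in these papers is a nonconvex program. Chen and Maleki \cite{CM} recently found an efficient instance optimal decoder for real Gaussian matrices, with $k^3$ measurements up to logarithmic factors. If the matrix may be designed freely, efficient recovery from nearly linearly many measurements is possible \cite{BM}, and so is the optimal rate \cite{IVW}. Any matrix can be realized by using a new mask for each measurement, so the issue for Fourier measurements is to use few masks.

Without masks, the uniqueness results of \cite{OE} use of order $k^2$ Fourier magnitudes, and the algorithm of \cite{JOH} recovers most signals with $k\le n^{1/2-\eps}$. Random masks were analyzed by Cand\`es, Li and Soltanolkotabi \cite{CLS}. A fixed signal can be recovered from $O(\log n)$ complete patterns, by polarization with correlated masks \cite{BCM} or, as Huang and Li \cite{HL} recently showed, by PhaseLift with independent masks. Reconstruction from a single pattern is studied in \cite{Hu}. For exactly sparse signals, \cite{PYLR} gives a nonuniform scheme that can be implemented with masks and lenses. The closest result to our first theorem is that of Xia and Xu \cite{XXconv}. They recover a sparse signal from $k\operatorname{polylog}n$ magnitudes of a Gaussian convolution, provided that an initial estimate near the signal is available. To our knowledge, no uniform and global guarantee such as \eqref{eq:io} was known for few masks and nearly linearly many samples.

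\subsection{Our contribution}
We consider three questions.

\smallskip
\noindent\textbf{Question i:} Is phaseless $\ell_1$-minimization instance optimal for $O(k\log(en/k))$ samples of one coded diffraction pattern?

\smallskip
\noindent\textbf{Question ii:} Can one pattern be as well conditioned on $\Sigma_k$ as a Gaussian matrix?

\smallskip
\noindent\textbf{Question iii:} Can \eqref{eq:io} be achieved in polynomial time, with $O(k\log(en/k))$ Fourier magnitudes and few masks?

\smallskip
Theorems \ref{th:main}, \ref{th:lip} and \ref{th:alg} answer these questions affirmatively for incoherent bases and all $k\lesssim n/\log^4n$. The masks may be pure phase masks. The number of samples in Theorems \ref{th:main} and \ref{th:alg} is optimal up to a constant, and the range of $k$ for one mask is optimal up to logarithmic factors. Theorem \ref{th:main} also covers arbitrary bases, where one mask cannot suffice. Corollary \ref{cor:22} gives $(2,2)$-instance optimality in probability. The efficient decoder uses polylogarithmically many correlated masks; we do not obtain an efficient decoder for a single pattern.

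The difficulty is that all measurements share the same randomness. A $k$-sparse signal may be concentrated on only $n/k$ entries of the mask, so deviations can have probability $e^{-Cn/k}$. A union bound over sparse signals therefore stops near $k=\sqrt n$. The chaining method of \cite{KMR} passes this point for quadratic forms, but $\||Ax|-|Az|\|_2^2$ is not a quadratic form in the mask. In Theorem \ref{th:core} we split each signal into pieces that meet disjoint parts of the mask. Tall pieces concentrate poorly, but there are few of them. Flat pieces are numerous, but they concentrate well. We expose the corresponding parts of the mask one at a time. For the empirical characteristic function, averaging over a piece amounts, up to a small error, to multiplication by a scalar of modulus at most one. This allows a separate union bound at each scale.

\subsection{Organization}
Section \ref{sec:main} states the results. Section \ref{sec:core} proves the uniform law of large numbers. Sections \ref{sec:io}, \ref{sec:lip} and \ref{sec:alg} answer Questions i, ii and iii, in this order.

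\section{Main Results}\label{sec:main}

Throughout, $n\ge3$ and $k,L\in[n]:=\{1,\dots,n\}$. The matrix $F\in\C^{n\times n}$ has unimodular entries and satisfies $F^*F=nI$. The main example is the discrete Fourier transform in any dimension. The object being measured is $\Psi x$, where $\Psi$ is a fixed unitary matrix with \emph{coherence}
\[
\mu:=\sqrt n\max_{t,j}|\Psi_{tj}|\in[1,\sqrt n].
\]

\begin{defi}[masks]
Let $\zeta$ be a complex random variable with $\E\zeta=\E\zeta^2=0$ and $\E|\zeta|^2=1$, which is either bounded or Gaussian. The masks $\xi_1,\dots,\xi_L\in\C^n$ have independent entries $\xi_{l,t}$ distributed as $\zeta$. The matrix $W\in\C^{Ln\times n}$ is obtained by stacking the matrices $F\operatorname{diag}(\xi_l)\Psi$. Its rows are indexed by the \emph{pixels} $i=(l,\omega)\in[L]\times[n]$.
\end{defi}

Examples are uniform phases, uniform values in $\{\pm1,\pm\ii\}$, and the octanary masks of \cite{CLS}. If $F$ is a Fourier matrix and $\Psi=F^*/\sqrt n$, then $\mu=1$ and each pattern is the modulus of a random convolution of $x$. This describes a spatially sparse object imaged through a mask in the Fourier plane. Constants $c,C,\dots$ are positive and depend only on the law of $\zeta$, unless stated otherwise.

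\begin{defi}[sampling]
Fix $m$ disjoint sets of $b$ pixels each, called \emph{cells}. Choose one pixel uniformly from each cell, independently of the other choices and of the masks. The matrix $A\in\C^{m\times n}$ formed by the chosen rows of $W$ is an \emph{$(m,b)$-sample} of $W$.
\end{defi}

For $b=1$ this is an arbitrary prescribed set of $m$ pixels. A uniformly random set of $m$ pixels is obtained by first choosing random cells of size $b=\lfloor Ln/m\rfloor$, so that $mb\ge Ln/2$. Our hypothesis is
\begin{equation}\label{eq:H}
\begin{aligned}
mb&\ge C_0\min\{\mu^2k\log^4n,\ n\log^3n\},\\
m&\ge C_0\big(k\log(en/k)+\min\{\mu^2,\log n\}\log n\big).
\end{aligned}
\end{equation}
We use the decoder of \cite{XX} and a penalized version that does not need the noise level (see \cite{PJ} for its linear analogue):
\begin{align*}
\Delta_{1,\eta}(y)&\in\argmin_{z\in\C^n}\big\{\|z\|_1:\ \||Az|-y\|_2\le\eta\big\},\\
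\Delta^{\lambda}(y)&\in\argmin_{z\in\C^n}\big\{\|z\|_1+\lambda\sqrt{k/m}\,\||Az|-y\|_2\big\}.
\end{align*}
Our first theorem answers Question i.

\begin{theorem}\label{th:main}
There are constants $C_0,C,\lambda$ with the following property. Assume that $L=1$, or that $|\zeta|$ is not almost surely constant. Let $A$ be an $(m,b)$-sample of $W$ satisfying \eqref{eq:H}. Then, with probability at least $1-n^{-10}$, the decoder $\Delta^\lambda$ satisfies \eqref{eq:io}, and
\[
\err_k\big(\Delta_{1,\eta}(|Ax|+e),x\big)\le C\Big(\frac{\sigma_k(x)_1}{\sqrt k}+\frac{\eta}{\sqrt m}\Big)
\quad\text{for all }x\in\C^n\text{ and }\|e\|_2\le\eta .
\]
\end{theorem}
\begin{proof}
See Section \ref{sec:io}.
\end{proof}

\begin{remark}
The theorem applies in each of the following cases.
\begin{enumerate}
\item One mask, $\mu=O(1)$, $k\lesssim n/\log^4n$, and $m\gtrsim k\log(en/k)$ uniformly random pixels. Here we use $k\log(en/k)\ge\log n$.
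\item One mask and any prescribed set of $m\gtrsim\mu^2k\log^4n$ pixels, such as a small window of frequencies.
\item Any basis $\Psi$, $L\gtrsim\log^3n$ masks of nonconstant modulus, and $m\gtrsim k\log(en/k)+\log^2n$ uniformly random pixels in total.
\end{enumerate}
\end{remark}

\begin{remark}[sharpness]
If \eqref{eq:io} holds, then $\Delta(0)=0$, so $\|h\|_2\le C\|h\|_1/\sqrt k$ on $\ker A$. The lower bound for Gelfand widths of the $\ell_1$ ball \cite[Chapter 10]{FR} then gives $m\gtrsim k\log(en/k)$ once $k$ exceeds a constant.

The number of masks is optimal up to logarithmic factors. Let $F$ be the Fourier matrix of $\Z_n$, take arbitrary uniformly bounded masks, and read all $Ln$ pixels. Let $H$ be a subgroup of order $r$. The $n/r$ objects $r^{-1/2}1_{a+H}$ are at mutual distance $\sqrt2$. Translation does not change Fourier magnitudes, so the data of two such objects differ in $\ell_2$ by at most
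\[
\sqrt{Ln}\max_{l\in[L],\,t\in H}|\xi_{l,a+t}-\xi_{l,a'+t}|.
\]
If these objects are $k$-sparse in the basis $\Psi$, then \eqref{eq:io} and the pigeonhole principle give $Lr\gtrsim\log(n/r)$. For $\Psi=I$, take $r=1$ to get $L\gtrsim\log n$. For the Fourier basis and $k\mid n$, take $r=n/k$ to get $Ln\gtrsim k\log k$.
\end{remark}

We turn to Question ii.

\begin{theorem}\label{th:lip}
Let $\delta>0$ and $L=1$. Let $A$ consist of any prescribed $m\ge C_\delta\,\mu^2k\log^4n$ rows of $W$, where $C_\delta$ depends only on $\delta$ and the law of $\zeta$. With probability at least $1-n^{-10}$, all $x,z\in\Sigma_k$ satisfy
\[
\Big(1-\frac\pi4-\delta\Big)\dist(x,z)^2\le\frac1m\big\||Ax|-|Az|\big\|_2^2\le(1+\delta)\dist(x,z)^2 .
\]
\end{theorem}
\begin{proof}
See Section \ref{sec:lip}.
\end{proof}

\begin{remark}
The condition number is thus $\beta_0+O(\delta)$ as $\delta\to0$, as for Gaussian matrices. Together with \cite[Theorem 2.3]{XX}, this also gives $(2,p)$- and $(p,p)$-instance optimality of phaseless $\ell_p$-minimization for $0<p\le1$.
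\end{remark}

For Question iii, let $F_{\omega t}=e^{-2\pi\ii\omega t/n}$ with $\omega,t\in\Z_n$. We use one random mask $\xi$ and some of its modulations
\begin{equation}\label{eq:mod}
\xi^{(h,r)}_t:=\xi_t\big(1+\ii^re^{-2\pi\ii ht/n}\big),\qquad h\in\Z_n,\quad r\in\{0,1,2,3\}.
\end{equation}
These correspond to illuminating the same mask by two interfering plane waves.

\begin{theorem}\label{th:alg}
There are constants $C_0,C$ with the following property. Suppose that $m,b$ satisfy \eqref{eq:H} and $mb\le n$. In randomized polynomial time one can select at most $Cb\log m$ masks among $\xi$ and \eqref{eq:mod}, and at most $Cm$ pixels in total from their diffraction patterns. With probability at least $1-n^{-10}$, the resulting measurement matrix has a decoder that satisfies \eqref{eq:io} and runs in polynomial time.

In particular, if $\mu=O(1)$ and $k\lesssim n/\log^4n$, then $O(k\log(en/k))$ magnitudes from $O(\log^5n)$ masks suffice. So do $O(k\log^4n)$ magnitudes from $O(\log n)$ masks.
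\end{theorem}
\begin{proof}
See Section \ref{sec:alg}.
\end{proof}

\begin{remark}
The decoder computes one eigenvector and solves one second-order cone program. As usual, polynomial time means that these two problems are solved to accuracy $2^{-B}$ in time polynomial in $n$ and $B$. The analysis uses only their objective values, so finite accuracy adds an exponentially small term to \eqref{eq:io}.
\end{remark}

Since $\Delta^\lambda$ and this decoder do not need the noise level, they are also $(2,2)$-instance optimal in probability.

\begin{corollary}\label{cor:22}
Let $(A,\Delta)$ be the pair $(A,\Delta^\lambda)$ of Theorem \ref{th:main}, or the matrix and decoder of Theorem \ref{th:alg}. For every fixed $x\in\C^n$ and $t\ge1$, with probability at least $1-n^{-10}-e^{-t^2}$,
\[
\dist(\Delta(|Ax|),x)\le Ct\,\sigma_k(x)_2 .
\]
\end{corollary}
\begin{proof}
Let $x'$ be a best $k$-term approximation of $x$. Then $|Ax|=|Ax'|+e$ with $\|e\|_2\le\|A(x-x')\|_2$. Every entry of $A(x-x')$ has subgaussian norm at most $C\sigma_k(x)_2$. By Jensen's inequality, so does the quadratic mean of these entries. Now apply \eqref{eq:io} to $x'$ and $e$.
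\end{proof}

All these results rest on the following estimate. Fix a set $\Lambda$ of $M$ pixels. For $z\in\C^n$ put
\[
Y_{(l,\omega)}(z):=\sum_tF_{\omega t}\,\xi_{l,t}\,z_t,\qquad
\chi(z):=\frac1M\sum_{i\in\Lambda}\exp\big(\ii\re Y_i(z)\big).
\]
Thus $Y_i(\Psi x)=(Wx)_i$. Let $N(Z,\eps)$ be the least number of closed $\ell_\infty$ balls of radius $\eps$ that cover $Z\subset\C^n$. If $\|z\|_\infty\le\rho$ on $Z$ and $p\ge1$, define
\[
\Gamma(Z,\rho,p):=\sqrt{\frac nM}\Big(\int_0^\rho\sqrt{\log N(Z,\eps)}\,d\eps+\rho\sqrt p\Big).
\]

\begin{theorem}\label{th:core}
Suppose that $\|z\|_2\le1$ and $\|z\|_\infty\le\rho$ for all $z\in Z$, where $0<\rho\le1$. For any $R,p\ge1$, with probability at least $1-e^{-p}$,
\[
\sup_{z\in Z}|\chi(Rz)-\E\chi(Rz)|\le CR^3\,\Gamma(Z,\rho,p)^{1/3}.
\]
\end{theorem}
\begin{proof}
See Section \ref{sec:core}.
\end{proof}

\section{Proof of Theorem \ref{th:core}}\label{sec:core}

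Write $\xi\in\C^{Ln}$ for the vector of all mask entries, and $\|\cdot\|_{\psi_2}$ for the subgaussian norm. Every convex $1$-Lipschitz function $f$ satisfies
\begin{equation}\label{eq:conc}
\|f(\xi)-\E f(\xi)\|_{\psi_2}\le C .
\end{equation}
This is Gaussian concentration or, for bounded $\zeta$, Talagrand's inequality \cite{Tal}. Define the matrix $V_z$ by $V_z\xi:=M^{-1/2}(Y_i(z))_{i\in\Lambda}$. Since $|F_{\omega t}|=1$ and $F^*F=nI$,
\begin{equation}\label{eq:V}
\|V_z\|_{\rm HS}=\|z\|_2,\qquad\|V_z\|_{\rm op}\le\sqrt{n/M}\,\|z\|_\infty .
\end{equation}
For $a\in\C$, the variable $\re(a\zeta)$ has mean zero and variance $|a|^2/2$. Hence $|\E e^{\ii\re(a\zeta)}-e^{-|a|^2/4}|\le C|a|^3$. Comparing products factor by factor gives, for every pixel $i$,
\begin{equation}\label{eq:clt}
\big|\E e^{\ii\re Y_i(z)}-e^{-\|z\|_2^2/4}\big|\le C\|z\|_\infty\|z\|_2^2 .
\end{equation}

We need two lemmas. The first is \cite[Theorem 3.1]{KMR} for the matrices $V_z$, with the $\gamma_2$ functional bounded by Dudley's integral and \eqref{eq:V}.

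\begin{lem}[\cite{KMR}]\label{lem:kmr}
Suppose that $\|z\|_2\le d$ and $\|z\|_\infty\le\rho$ on $Z$, and let $\Gamma=\Gamma(Z,\rho,p)$. With probability at least $1-\frac12e^{-p}$,
\[
\sup_{z\in Z}\big|\|V_z\xi\|_2^2-\|z\|_2^2\big|\le C(d\,\Gamma+\Gamma^2).
\]
\end{lem}

The second lemma handles nonconvex functions of discrete masks. It is proved at the end of the section.

\begin{lem}\label{lem:smooth}
Let $f:\C^M\to\R$ be smooth, with real gradient and Hessian of norm at most $1$ everywhere. If $\|V\|_{\rm HS}\le S$ and $S\ge1$, then
\[
\|f(V\xi)-\E f(V\xi)\|_{\psi_2}\le CS\|V\|_{\rm op}.
\]
\end{lem}

The decomposition in Step 1 below is adapted from the work of Bourgain \cite{Bou} and Haviv and Regev \cite{HR} on subsampled Fourier matrices. We use it to obtain independence between scales.

\begin{proof}[Proof of Theorem \ref{th:core}]
Put $\Gamma:=\Gamma(Z,\rho,p)$ and $\delta:=\Gamma^{1/3}$. Since $|\chi|\le1$, we may assume $\delta\le1/2$. By continuity it suffices to treat finite subsets of $Z$ with this same $\Gamma$, so assume that $Z$ is finite. For $j\ge1$ let
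\[
\eps_j:=2^{-j}\delta^2\rho,\qquad H_j:=\sum_{i\le j}\log N(Z,\eps_i).
\]
Subadditivity of the square root gives $\sum_j\eps_j\sqrt{H_j}\le2\sum_i\eps_i\sqrt{\log N(Z,\eps_i)}$. Therefore
\begin{equation}\label{eq:sum}
\sqrt{n/M}\sum_{j\ge1}\eps_j\sqrt{H_j+j+p}\le C\Gamma .
\end{equation}

\smallskip
\textbf{Step 1: Split each vector into pieces with disjoint supports.}
Choose maps $\pi_j:Z\to\C^n$ with at most $N(Z,\eps_j)$ values such that $\|z-\pi_jz\|_\infty\le\eps_j$. For a sufficiently large $J\ge2$ we may take $\pi_Jz=z$. We call $(\pi_1z,\dots,\pi_jz)$ the \emph{$j$-history} of $z$. There are at most $e^{H_j}$ such histories.

Fix $z\in Z$. For each coordinate $t$, let $\tau(t)$ be the first $j<J$ with $|(\pi_jz)_t|\ge\eps_j/\delta$, and let $\tau(t)=J$ if there is none. Define
\[
z^j:=(\pi_jz)1_{\{\tau=j\}},\qquad\tilde z:=z^1+\dots+z^J .
\]
The vectors $z^1,\dots,z^j$ and the sets $\{\tau=1\},\dots,\{\tau=j\}$ depend only on the $j$-history.

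If $\tau(t)<J$, then $|z_t-\tilde z_t|\le\eps_{\tau(t)}\le\delta|\tilde z_t|$. If $\tau(t)=J$, then $z_t=\tilde z_t$. In both cases $|z_t-\tilde z_t|\le2\delta|z_t|$, and so
\begin{equation}\label{eq:pieces1}
\|z-\tilde z\|_2\le2\delta,\qquad\sum_j\|z^j\|_2^2=\|\tilde z\|_2^2\le4 .
\end{equation}
If $\tau(t)=j\ge2$, then $|z^j_t|\le|(\pi_{j-1}z)_t|+3\eps_j\le5\eps_j/\delta$. Also $\|z^1\|_\infty\le2\rho=4\eps_1/\delta^2$. Hence
\begin{equation}\label{eq:pieces2}
\|z^j\|_\infty\le5\eps_j/\delta^2\quad(j\ge1),\qquad\|z^j\|_\infty\le2\delta\quad(j\ge2).
\end{equation}

\smallskip
\textbf{Step 2: Replace $z$ by $\tilde z$.}
Let $Z':=\{z-\tilde z:z\in Z\}$. Its elements have $\ell_\infty$ norm at most $\eps_1$. For $j\le J$, the vector $z-\tilde z$ is within $\eps_j$ in $\ell_\infty$ of $(\pi_jz-\tilde z)1_{\{\tau\le j\}}$, which depends only on the $j$-history. Thus $N(Z',\eps_j)\le e^{H_j}$. This remains true for $j>J$, because $|Z'|\le e^{H_J}$. By \eqref{eq:sum}, $\Gamma(Z',\eps_1,p)\le C\Gamma\le C\delta$.

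Lemma \ref{lem:kmr} and \eqref{eq:pieces1} now give $\sup_z\|V_{z-\tilde z}\xi\|_2\le C\delta$ with probability at least $1-\frac12e^{-p}$. Moreover $\E\|V_{z-\tilde z}\xi\|_2\le2\delta$ for each $z$. By the Cauchy--Schwarz inequality, $|\chi(Rz)-\chi(R\tilde z)|\le R\|V_{z-\tilde z}\xi\|_2$. On this event, therefore,
\begin{equation}\label{eq:replace}
|\chi(Rz)-\chi(R\tilde z)|+|\E\chi(Rz)-\E\chi(R\tilde z)|\le CR\delta\qquad(z\in Z).
\end{equation}

\smallskip
\textbf{Step 3: Bound the fluctuation at each scale.}
Put $X_j:=\chi(R(z^1+\dots+z^j))$. Let $\E_j$ denote expectation over the entries $\xi_{l,t}$ with $\tau(t)=j$, and set $D_j:=X_j-\E_jX_j$. The random variable $D_j$ depends on $z$ only through its $j$-history.

Fix that history and condition on the entries with $\tau(t)\ne j$. Then $X_j=f(V_{Rz^j}\xi)$, where
\[
f(v)=\frac1M\sum_{i\in\Lambda}c_i\exp\big(\ii\sqrt M\re v_i\big),\qquad|c_i|=1 .
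\]
The real and imaginary parts of $f$ satisfy the hypotheses of Lemma \ref{lem:smooth}. We take $S=2R$ and use \eqref{eq:V} and \eqref{eq:pieces2}. With probability at least $1-\frac12e^{-H_j-j-p}$,
\[
|D_j|\le CR^2\delta^{-2}\sqrt{n/M}\;\eps_j\sqrt{H_j+j+p}.
\]
Take a union bound over all $j\le J$ and all $j$-histories. By \eqref{eq:sum}, with probability at least $1-\frac12e^{-p}$,
\begin{equation}\label{eq:D}
\sup_{z\in Z}\sum_{j\le J}|D_j|\le CR^2\Gamma/\delta^2=CR^2\delta .
\end{equation}

\smallskip
\textbf{Step 4: Combine the scales.}
Let $j\ge2$ and $g_j:=\exp(-R^2\|z^j\|_2^2/4)\in(0,1]$. The pieces have disjoint supports, so
\[
\E_jX_j=\frac1M\sum_{i\in\Lambda}e^{\ii R\re Y_i(z^1+\dots+z^{j-1})}\;\E e^{\ii R\re Y_i(z^j)}.
\]
By \eqref{eq:clt} and \eqref{eq:pieces2}, $|\E_jX_j-g_jX_{j-1}|\le CR^3\delta\|z^j\|_2^2$ for every value of the masks. The same bound then holds for $|\E X_j-g_j\E X_{j-1}|$. Consequently
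\[
|X_j-\E X_j|\le|X_{j-1}-\E X_{j-1}|+|D_j|+CR^3\delta\|z^j\|_2^2 .
\]
We have $X_1-\E X_1=D_1$ and $X_J=\chi(R\tilde z)$. Summing over $j$ and using \eqref{eq:pieces1} and \eqref{eq:D}, we obtain $|\chi(R\tilde z)-\E\chi(R\tilde z)|\le CR^3\delta$ for all $z\in Z$. Together with \eqref{eq:replace}, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:smooth}]
On the ball $\|v\|_2\le S$, the functions $f_1:=f+\frac12\|\cdot\|_2^2$ and $f_2:=\frac12\|\cdot\|_2^2$ are convex and $2S$-Lipschitz. The formula
\[
\tilde f_i(v):=\min_{\|w\|_2\le S}\big(f_i(w)+2S\|v-w\|_2\big)
\]
extends their restrictions to convex $2S$-Lipschitz functions on $\C^M$. The remainder $r:=f-\tilde f_1+\tilde f_2$ vanishes on the ball and is $5S$-Lipschitz. Since $\E\|V\xi\|_2\le S$,
\[
|r(V\xi)|\le5S(\|V\xi\|_2-S)_+\le5S\,\big|\|V\xi\|_2-\E\|V\xi\|_2\big| .
\]
Apply \eqref{eq:conc} to $\tilde f_1(V\xi)$, $\tilde f_2(V\xi)$ and $\|V\xi\|_2$.
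\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:io}

From now on, $\Lambda$ is the union of the cells, $M=mb$, and
\[
T:=\{u\in\C^n:\ \|u\|_2\le1,\ \|u\|_1\le4\sqrt k\},\qquad\rho_0:=4\mu\sqrt{k/n}.
\]
Thus $\|\Psi u\|_\infty\le\rho_0$ on $T$. We always take $C_0\ge64$. If $L=1$, then $M\le n$, and \eqref{eq:H} forces
\begin{equation}\label{eq:flat}
\rho_0^2\le16/C_0\le1/4 .
\end{equation}

We first pass from characteristic functions to smooth test functions, and from $\Lambda$ to the sample. The plan of analyzing a complete pattern before subsampling it follows \cite{MRW}.

\begin{prop}\label{prop:test}
Let $\Phi$ be a finite set of real functions in $C_c^\infty(\C^2)$, and let $\eps>0$. Suppose that \eqref{eq:H} holds with $C_0$ large enough in terms of $\Phi$, $\eps$ and the law of $\zeta$. With probability at least $1-4n^{-12}$, for all $\phi\in\Phi$ and $u,v\in T$,
\begin{equation}\label{eq:test}
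\Big|\frac1m\sum_{i=1}^m\phi\big((Au)_i,(Av)_i\big)-\frac1M\sum_{i\in\Lambda}\E\,\phi\big((Wu)_i,(Wv)_i\big)\Big|\le\eps .
\end{equation}
If $L=1$, the second average may be replaced by $\E\phi(g^*u,g^*v)$, where $g$ is a standard complex Gaussian vector.
\end{prop}

\begin{proof}
\textbf{Step 1: Average over all of $\Lambda$.}
Let $Z:=\Psi T$ and $\rho:=\min\{1,\rho_0\}$. For $0<t\le\rho$,
\begin{equation}\label{eq:entropy}
\log N(Z,t)\le C\min\Big\{\frac{\rho_0^2\log^2n}{t^2},\ \frac{\log n}{t^2},\ n\log\frac3t\Big\}.
\end{equation}
The second bound is the dual Sudakov inequality for the Euclidean ball \cite{LT}, and the third is the volume bound. The first is Maurey's argument. Each $z\in Z$ is a convex combination of the $4n$ vectors $4\sqrt{2k}\,\ii^r\Psi e_j$, whose entries have modulus at most $\sqrt2\rho_0$. By Hoeffding's inequality, some average of $\lceil C\rho_0^2t^{-2}\log n\rceil$ of these vectors is within $t$ of $z$ in $\ell_\infty$. Counting the averages gives the bound.

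Use the third bound in \eqref{eq:entropy} for $t\le1/n$, and the other two for $t>1/n$. This gives
\[
\Gamma(Z,\rho,12\log n)^2\le\frac CM\min\{\mu^2k\log^4n,\ n\log^3n\}\le\frac C{C_0}.
\]
Write $\phi(w)=\int_{\C^2}\hat\phi(\theta)e^{\ii\re(\theta_1w_1+\theta_2w_2)}\,d\theta$, where $\hat\phi$ is a Schwartz function. Then
\[
\frac1M\sum_{i\in\Lambda}\phi\big((Wu)_i,(Wv)_i\big)=\int\hat\phi(\theta)\,\chi\big(\Psi(\theta_1u+\theta_2v)\big)\,d\theta .
\]
If $\|\theta\|_1\le R$, then $\theta_1u+\theta_2v\in RT$. By Theorem \ref{th:core}, with probability at least $1-n^{-12}$, this average differs from its expectation by at most
\[
CR^3C_0^{-1/6}\|\hat\phi\|_{L_1}+2\int_{\|\theta\|_1>R}|\hat\phi|
\]
for all $\phi\in\Phi$ and $u,v\in T$. We choose $R$ and then $C_0$ to make this at most $\eps/3$.

\smallskip
\textbf{Step 2: Bound the columns of $A$.}
Let $\E_\Omega$ denote expectation over the sampled pixels, with the masks fixed, and put $\kappa:=\max_j\|Ae_j\|_2$. We claim that, with probability at least $1-n^{-12}$ over the masks,
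\begin{equation}\label{eq:kappa}
\E_\Omega\kappa\le C\sqrt m .
\end{equation}

Suppose first that $\mu^2\le\log n$. For fixed pixels, $\|Ae_j\|_2$ is a convex $\mu$-Lipschitz function of $\xi$ with mean at most $\sqrt m$. So \eqref{eq:conc} gives $\E\kappa\le\sqrt m+C\mu\sqrt{\log n}$. The function $\E_\Omega\kappa$ is also convex and $\mu$-Lipschitz in $\xi$. Hence it is at most $\sqrt m+C\mu\sqrt{\log n}$ with the stated probability, and \eqref{eq:H} gives \eqref{eq:kappa}.

Now suppose that $\mu^2>\log n$. By \eqref{eq:H}, $M\ge\mu^2\log n$. With the stated probability, all entries of $W$ have squared modulus at most $C\log n$, and
\[
\Big(\sum_{i\in\Lambda}|W_{ij}|^2\Big)^{1/2}\le\sqrt M+C\mu\sqrt{\log n}\le C\sqrt M\qquad(j\in[n]).
\]
For such masks, $\|Ae_j\|_2^2$ is a sum of independent variables in $[0,C\log n]$ with total mean at most $CM/b=Cm$. Chernoff's inequality gives $\E_\Omega\kappa^2\le C(m+\log^2n)$. Again \eqref{eq:H} gives \eqref{eq:kappa}.

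\smallskip
\textbf{Step 3: Pass to the sample.}
Fix masks satisfying \eqref{eq:kappa}, and let
\[
S_\phi:=\sup_{u,v\in T}\Big|\frac1m\sum_{i=1}^m\phi\big((Au)_i,(Av)_i\big)-\frac1M\sum_{i\in\Lambda}\phi\big((Wu)_i,(Wv)_i\big)\Big| .
\]
The first average has independent terms, and the second is its mean. Subtracting $\phi(0)$ from $\phi$ does not change $S_\phi$, and $0\in T$. Symmetrization and the vector contraction inequality \cite{Mau} therefore give
\[
\E_\Omega S_\phi\le\frac{C\operatorname{Lip}(\phi)}m\,\E_\Omega\E_\sigma\sup_{u\in T}\Big|\sum_jX_ju_j\Big|,\qquad X_j:=\sum_i\sigma_iA_{ij},
\]
where the $\sigma_i$ are independent random signs. For any $t>0$, the supremum is at most
\[
4\sqrt k\,t+\Big(\sum_j(|X_j|-t)_+^2\Big)^{1/2}.
\]
Given $A$, we have $\|X_j\|_{\psi_2}\le C\kappa$. The choice $t=C\kappa\sqrt{\log(en/k)}$ yields
\[
\E_\Omega S_\phi\le C\operatorname{Lip}(\phi)\sqrt{k\log(en/k)/m}.
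\]
By the bounded differences inequality, with probability at least $1-n^{-12}$,
\[
S_\phi\le\E_\Omega S_\phi+C\|\phi\|_\infty\sqrt{\log(n|\Phi|)/m}\qquad(\phi\in\Phi).
\]
This is at most $\eps/3$ for large $C_0$. Hence \eqref{eq:test} holds with $2\eps/3$ in place of $\eps$.

\smallskip
\textbf{Step 4: Compare with the Gaussian law.}
By \eqref{eq:clt} and Fourier inversion, for every pixel $i$,
\[
\big|\E\phi((Wu)_i,(Wv)_i)-\E\phi(g^*u,g^*v)\big|\le C\rho_0\int\|\theta\|_1^3|\hat\phi(\theta)|\,d\theta .
\]
If $L=1$ and $C_0$ is large, this is at most $\eps/3$ by \eqref{eq:flat}.
\end{proof}

The next lemma is a form of the usual cone argument. It will also be used in Section \ref{sec:alg}.

\begin{lem}\label{lem:cone}
Let $x,z\in\C^n$, $h:=z-x$ and $D:=\|z\|_1-\|x\|_1+2\sigma_k(x)_1$. Then
\begin{equation}\label{eq:cone}
\|h\|_1\le D+2\sqrt k\|h\|_2 .
\end{equation}
If $r\ge0$, and either $D>2\sqrt k\|h\|_2$ or $\|h\|_2\le r$, then $\err_k(z,x)\le3(D/\sqrt k+3r)$.
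\end{lem}
\begin{proof}
Let $S$ index the $k$ largest entries of $x$. The triangle inequality on $S$ and on its complement gives $\|z\|_1\ge\|x\|_1-2\sigma_k(x)_1+\|h\|_1-2\|h_S\|_1$. This proves \eqref{eq:cone}, and hence $\err_k(z,x)\le D/\sqrt k+3\|h\|_2$. If $D>2\sqrt k\|h\|_2$, the right side is at most $3D/\sqrt k$. If $\|h\|_2\le r$, it is at most $D/\sqrt k+3r$, which is then nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
\textbf{Step 1: Estimate a single pixel.}
Let $u,v\in T$ be unit vectors with $u^*v\in\R$. Fix a pixel $i=(l,\omega)$ and write
\[
U:=(Wu)_i=\sum_t\xi_{l,t}\alpha_t,\qquad V:=(Wv)_i=\sum_t\xi_{l,t}\beta_t .
\]
Here $\alpha,\beta$ are unit vectors with $\alpha^*\beta=u^*v$. We have $\re(\bar UV)=\xi_l^*B\xi_l$ for the Hermitian matrix $B_{tt'}:=(\bar\alpha_t\beta_{t'}+\bar\beta_t\alpha_{t'})/2$, and
\[
\|B\|_{\rm HS}^2=\tfrac12\big(1+(u^*v)^2\big)\ge\tfrac12 .
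\]
Since $\E\zeta=\E\zeta^2=0$,
\[
\Var\re(\bar UV)=\sum_{t\ne t'}|B_{tt'}|^2+\Var(|\zeta|^2)\sum_tB_{tt}^2 .
\]
If $|\zeta|$ is not constant, this is at least $\frac12\min\{1,\Var|\zeta|^2\}$. If $L=1$, it is at least $1/4$, because $\sum_tB_{tt}^2\le\|\alpha\|_\infty^2\le1/4$ by \eqref{eq:flat}. Also $\|U\|_{\psi_2},\|V\|_{\psi_2}\le C$. The Paley--Zygmund and Markov inequalities give a constant $a>0$ such that $(U,V)$ lies with probability at least $a$ in the compact set
\[
K_a:=\{w\in\C^2:\ |\re(\bar w_1w_2)|\ge a,\ \|w\|_2\le1/a\}.
\]

Choose a smooth $\phi$ with $1_{K_a}\le\phi\le1_{K_{a/2}}$, and apply Proposition \ref{prop:test} with $\eps=a/2$. With probability at least $1-n^{-10}$, every pair $u,v$ as above satisfies
\begin{equation}\label{eq:count}
\#\big\{i\in[m]:((Au)_i,(Av)_i)\in K_{a/2}\big\}\ge am/2 .
\end{equation}
We work on this event.

\smallskip
\textbf{Step 2: Derive an inequality for all pairs of signals.}
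We claim that there is a constant $C_1$ such that, for all $x,z\in\C^n$,
\begin{equation}\label{eq:key}
\err_k(z,x)\le3\Big(\frac{\|z\|_1-\|x\|_1+2\sigma_k(x)_1}{\sqrt k}+\frac{3C_1}{\sqrt m}\big\||Az|-|Ax|\big\|_2\Big).
\end{equation}
Multiplying $z$ by a phase, we may assume $x^*z\ge0$. With $h$ and $D$ as in Lemma \ref{lem:cone}, we then have $\|z+x\|_2\ge\max\{\|h\|_2,\|x\|_2\}$. By that lemma, it suffices to prove $\|h\|_2\le C_1\||Az|-|Ax|\|_2/\sqrt m$ when $h\ne0$ and $D\le2\sqrt k\|h\|_2$.

In this case $\|h\|_1\le4\sqrt k\|h\|_2$ by \eqref{eq:cone}, and
\[
\|z+x\|_1\le D+2(\|x\|_1-\sigma_k(x)_1)\le D+2\sqrt k\|x\|_2\le4\sqrt k\|z+x\|_2 .
\]
Thus $u:=(z+x)/\|z+x\|_2$ and $v:=h/\|h\|_2$ belong to $T$, and $u^*v$ is real. For $w:=((Au)_i,(Av)_i)$ we have
\begin{align*}
|(Az)_i|^2-|(Ax)_i|^2&=\|z+x\|_2\|h\|_2\re(\bar w_1w_2),\\
|(Az)_i|+|(Ax)_i|&\le\big(|(A(z+x))_i|^2+|(Ah)_i|^2\big)^{1/2}\le\|z+x\|_2\|w\|_2 .
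\end{align*}
If $w\in K_{a/2}$, division gives $\big||(Az)_i|-|(Ax)_i|\big|\ge a^2\|h\|_2/4$. Summing squares over the indices in \eqref{eq:count} proves \eqref{eq:key}.

\smallskip
\textbf{Step 3: Apply the inequality to the decoders.}
Let $y=|Ax|+e$. If $\|e\|_2\le\eta$ and $z=\Delta_{1,\eta}(y)$, then $\|z\|_1\le\|x\|_1$ and $\||Az|-|Ax|\|_2\le2\eta$. So \eqref{eq:key} gives the asserted bound.

Next take $\lambda:=3C_1$ and $z=\Delta^\lambda(y)$. Comparing the objective at $z$ and at $x$, and using the triangle inequality, we get
\[
\|z\|_1-\|x\|_1+\lambda\sqrt{k/m}\,\big\||Az|-|Ax|\big\|_2\le2\lambda\sqrt{k/m}\,\|e\|_2 .
\]
Hence $\err_k(z,x)\le6\sigma_k(x)_1/\sqrt k+6\lambda\|e\|_2/\sqrt m$.
\end{proof}

\section{Proof of Theorem \ref{th:lip}}\label{sec:lip}

Let $\gamma$ be the standard complex Gaussian measure on $\C^2$. The following lemma shows that its lower Lipschitz constant is nearly attained by every measure that is weakly close to it.

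\begin{lem}\label{lem:weak}
For every $\delta>0$ there are a finite set $\Phi\subset C_c^\infty(\C^2)$ and $\eps>0$ with the following property. If a probability measure $\nu$ satisfies $|\int\phi\,d\nu-\int\phi\,d\gamma|\le\eps$ for all $\phi\in\Phi$, then
\[
\int\big(|\alpha^*w|-|\beta^*w|\big)^2d\nu(w)\ge\Big(1-\frac\pi4-\delta\Big)\dist(\alpha,\beta)^2\qquad(\alpha,\beta\in\C^2).
\]
\end{lem}

\begin{proof}
For $\nu=\gamma$ the inequality holds with $\delta=0$ \cite{XXX}. Indeed, for unit vectors with $|\alpha^*\beta|=s$, the Gaussian mean of $|\alpha^*w||\beta^*w|$ is $\frac\pi4\,{}_2F_1(-\frac12,-\frac12;1;s^2)$. This function of $s$ is convex, so it is at most $\frac\pi4+(1-\frac\pi4)s$. For general $\alpha,\beta$, expanding the square gives the lower bound
\[
\Big(1-\frac\pi4\Big)\dist(\alpha,\beta)^2+\frac\pi4\big(\|\alpha\|_2-\|\beta\|_2\big)^2 .
\]

Suppose that the lemma fails. Using a countable subset of $C_c^\infty$ that is dense in $C_0(\C^2)$, we find probability measures $\nu_j\to\gamma$ weakly, and pairs $\alpha_j,\beta_j$ violating the inequality for $\nu_j$. After a change of phase and scale,
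\[
\alpha_j^*\beta_j\ge0,\qquad\alpha_j+\beta_j=u_j,\qquad\alpha_j-\beta_j=t_jv_j,
\]
with unit vectors $u_j,v_j$ and $t_j=\dist(\alpha_j,\beta_j)\in(0,1]$. Pass to a subsequence along which $(u_j,v_j,t_j)\to(u,v,t)$. The functions
\[
f_j(w):=\frac{|\alpha_j^*w|-|\beta_j^*w|}{t_j}
=\frac{2\re\big(\overline{u_j^*w}\;v_j^*w\big)}{|u_j^*w+t_jv_j^*w|+|u_j^*w-t_jv_j^*w|}
\]
satisfy $|f_j(w)|\le\|w\|_2$. They converge locally uniformly to a continuous function $f$ on the open set $\{u^*w\ne0\}$, which has full Gaussian measure. Skorokhod's representation theorem, Fatou's lemma and dominated convergence give
\[
\liminf_j\int f_j^2\,d\nu_j\ge\int f^2\,d\gamma=\lim_j\int f_j^2\,d\gamma\ge1-\frac\pi4 .
\]
This contradicts the choice of $\alpha_j,\beta_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lip}]
For large $C_\delta$, condition \eqref{eq:H} holds with $b=1$ and with $C_0$ as large as required. Apply Proposition \ref{prop:test} with $\Phi$ and $\eps$ from Lemma \ref{lem:weak}. Any $x,z\in\Sigma_k$ lie in the span of two orthonormal $2k$-sparse vectors $u,v$, and these belong to $T$. The pair $(g^*u,g^*v)$ has law $\gamma$. So Lemma \ref{lem:weak} applies to the empirical measure of the points $((Au)_i,(Av)_i)$, and gives the lower bound.

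For the upper bound, apply Lemma \ref{lem:kmr} to $Z=\Psi T$, using the estimate of $\Gamma$ that follows \eqref{eq:entropy}. With probability at least $1-n^{-12}$, every $2k$-sparse $h$ satisfies $\|Ah\|_2^2\le(1+\delta)m\|h\|_2^2$. Finally, $\||Ax|-|Az|\|_2\le\|A(x-cz)\|_2$ whenever $|c|=1$.
\end{proof}

\section{Proof of Theorem \ref{th:alg}}\label{sec:alg}

The decoder follows the polarization method of Alexeev, Bandeira, Fickus and Mixon \cite{ABFM}. It measures relative phases along an expander, discards unreliable vertices, and synchronizes the remaining phases by an eigenvector, as in \cite{BSS13}. This method was applied to sparse signals in \cite{BM} and was implemented with masks in \cite{BCM}. Here Proposition \ref{prop:test} controls the unreliable vertices for all signals at once. Sampling from short cells keeps both the number of masks and the number of measurements small.

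For a weighted graph with edge set $E$, write $\cL(f):=\sum_{ij\in E}w_{ij}|f_i-f_j|^2$. We list each edge once, with $i<j$, and denote the mean of the entries of $f$ by $f_{\rm av}$.

\begin{lem}\label{lem:graph}
For $m\ge2$, one can construct in expected polynomial time a graph on $\{0,\dots,m-1\}$ with positive weights and at most $Cm$ edges, such that $j-i$ takes at most $C\log m$ values on the edges and
\begin{equation}\label{eq:graph}
0.95\|f-f_{\rm av}\|_2^2\le\cL(f)\le1.05\|f-f_{\rm av}\|_2^2\qquad(f\in\C^m).
\end{equation}
\end{lem}
\begin{proof}
Start with a random Cayley graph, as in \cite{AR}. Choose $d=\lceil C\log m\rceil$ independent uniform elements $s_1,\dots,s_d\in\Z_m$. The form $\frac1{2d}\sum_{l}\sum_{i\in\Z_m}|f_i-f_{i+s_l}|^2$ has eigenvalue $1-\frac1d\sum_l\cos(2\pi ts_l/m)$ on the $t$-th character. By Hoeffding's inequality, with probability at least $1/2$ these numbers lie in $[0.99,1.01]$ for all $t\ne0$. We check this and repeat if necessary.

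By \cite{BSS12}, every weighted graph on $m$ vertices has a reweighted subgraph with $O(m/\eps^2)$ edges whose form is within a factor $1\pm\eps$ of the original one, and it can be found in polynomial time. Apply this with $\eps=0.01$.
\end{proof}

Taking $f=e_i$ in \eqref{eq:graph} shows that all weighted degrees, and hence all weights, are at most $1.05$.

\begin{proof}[Proof of Theorem \ref{th:alg}]
\textbf{Step 1: Construct the measurements.}
Let $A$ be the $(m,b)$-sample for the single mask $\xi$ and the cells $\{jb,\dots,jb+b-1\}$, $0\le j<m$. Let $\omega_j$ be the frequency chosen in cell $j$, and put $a:=Ax$. With the graph of Lemma \ref{lem:graph}, we observe
\begin{align*}
y_j&=|a_j|+e_j&&(0\le j<m),\\
y_{ijr}&=|a_i+\ii^ra_j|+e_{ijr}&&(ij\in E,\ 0\le r\le3).
\end{align*}
These are at most $Cm$ measurements. The number $|a_i+\ii^ra_j|$ is the magnitude at frequency $\omega_i$ for the mask \eqref{eq:mod} with $h=\omega_j-\omega_i$. Since $|h-(j-i)b|<b$, at most $Cb\log m$ masks occur.

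A standard complex Gaussian variable has modulus in $(0.1,3)$ with probability $e^{-0.01}-e^{-9}>0.989$. Apply Proposition \ref{prop:test} with $v=0$ to a smooth function that approximates the indicator of this annulus from below. With probability at least $1-n^{-10}$,
\begin{equation}\label{eq:annulus}
\#\{j:0.1\le|(Au)_j|\le3\}\ge0.98m\qquad\text{for every unit vector }u\in T .
\end{equation}
The rest of the proof is deterministic and uses only \eqref{eq:graph} and \eqref{eq:annulus}.

\smallskip
\textbf{Step 2: Define the decoder.}
Write $\ph(\alpha):=\alpha/|\alpha|$, with $\ph(0):=1$. The decoder proceeds as follows.
\begin{enumerate}
\item[(a)] Let $\tau$ be a median of $y_0,\dots,y_{m-1}$, and let $R_0:=\{j:y_j\notin[\tau/100,100\tau]\}$. If $\tau\le0$ or $|R_0|>m/20$, return $0$.
\item[(b)] Start with $R=R_0$. While some vertex outside $R$ has total edge weight greater than $1/4$ into $R$, add it to $R$. Let $V$ be the complement of the final set $R$.
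\item[(c)] For each edge inside $V$, put $\varrho_{ij}:=\ph(\sum_r\ii^ry_{ijr}^2)$. Find $f\in\C^V$ that minimizes
\[
Q(f):=\sum_{ij\in E,\ i,j\in V}w_{ij}|f_i-\varrho_{ij}f_j|^2
\]
subject to $\|f\|_2^2=|V|$. Set $\hat a_j:=y_j\ph(f_j)$ for $j\in V$.
\item[(d)] Return a minimizer $z$ of $\|z\|_1+36\sqrt{k/m}\,\|A_Vz-\hat a\|_2$, where $A_V$ consists of the rows of $A$ indexed by $V$.
\end{enumerate}
Part (c) is an eigenvector problem, and part (d) is a second-order cone program.

\smallskip
\textbf{Step 3: Treat the case in which the decoder stops in (a).}
This is harmless if $x=0$. Suppose that $x\ne0$, $x/\|x\|_2\in T$ and $\|e\|_2\le\sqrt m\|x\|_2/200$. Then at most $m/100$ indices have $|e_j|>0.05\|x\|_2$. By \eqref{eq:annulus}, at least $0.97m$ of the numbers $y_j/\|x\|_2$ lie in $[0.05,3.05]$. So does $\tau/\|x\|_2$, and the decoder does not stop.

If it does stop, we therefore have $\|x\|_2\le200\|e\|_2/\sqrt m$ or $\|x\|_1>4\sqrt k\|x\|_2$. Since $\|x\|_1\le\sqrt k\|x\|_2+\sigma_k(x)_1$, the second alternative gives $\|x\|_2\le\sigma_k(x)_1/\sqrt k$. In both cases \eqref{eq:io} follows from
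\[
\err_k(0,x)\le2\|x\|_2+\sigma_k(x)_1/\sqrt k .
\]
From now on we assume that the decoder does not stop in (a).

\smallskip
\textbf{Step 4: Show that the remaining graph is a large expander.}
Suppose that $R_0\ne\emptyset$ and that $|R|$ reaches $2|R_0|\le m/10$ during (b). The total weight $w(R)$ of the edges inside $R$ then exceeds $|R_0|/4=|R|/8$. On the other hand, \eqref{eq:graph} gives
\[
2w(R)\le1.05|R|-\cL(1_R)\le1.05|R|-0.95|R|(1-|R|/m)<|R|/4,
\]
a contradiction. If $R_0=\emptyset$, no vertex is added. Thus $|V|\ge0.9m$.

Let $\cL_V$ be the form of the graph induced on $V$. Given $g\in\C^V$, extend $g-g_{\rm av}$ by zero and apply \eqref{eq:graph}. Each vertex of $V$ has weight at most $1/4$ into $R$, so
\begin{equation}\label{eq:gap}
\cL_V(g)\ge(0.95-0.25)\|g-g_{\rm av}\|_2^2\ge\tfrac12\|g-g_{\rm av}\|_2^2 .
\end{equation}
If $\|g\|_2^2=|V|$, the triangle inequality gives $\big|1-|g_{\rm av}|\big|\sqrt{|V|}\le\|g-g_{\rm av}\|_2$. Hence
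\begin{equation}\label{eq:round}
\|g-\ph(g_{\rm av})\|_2^2\le8\cL_V(g)\qquad\text{whenever }\|g\|_2^2=|V| .
\end{equation}

\smallskip
\textbf{Step 5: Bound the error in the phases.}
Let $p_j:=\ph(a_j)$ for $j\in V$. For an edge inside $V$, put $\epsilon_{ij}:=(e_i^2+e_j^2+\sum_re_{ijr}^2)^{1/2}$. We claim that
\[
|\varrho_{ij}-p_i\bar p_j|\le C\epsilon_{ij}/\tau .
\]
This is trivial if $\epsilon_{ij}>\tau/200$. Otherwise $|a_i|,|a_j|\in[\tau/200,101\tau]$. The identity $\sum_r\ii^r|a_i+\ii^ra_j|^2=4a_i\bar a_j$ then gives $|\sum_r\ii^ry_{ijr}^2-4a_i\bar a_j|\le C\tau\epsilon_{ij}$. The claim follows from $|\ph(\alpha)-\ph(\beta)|\le2|\alpha-\beta|/|\beta|$. As the weighted degrees are bounded,
\begin{equation}\label{eq:Qp}
Q(f)\le Q(p)=\sum_{ij\in E,\ i,j\in V}w_{ij}|\varrho_{ij}-p_i\bar p_j|^2\le C\|e\|_2^2/\tau^2 .
\end{equation}

Let $q_j:=\ph(f_j)$. Since $\cL_V(|f|)\le Q(f)$, inequality \eqref{eq:round} gives
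\[
\|f-q\|_2^2=\||f|-1\|_2^2\le8Q(p).
\]
The function $\sqrt Q$ is a seminorm bounded by $2\|\cdot\|_2$, so $Q(q)\le CQ(p)$. Now put $g_j:=\bar p_jq_j$. On every edge inside $V$,
\[
|g_i-g_j|=|q_i-p_i\bar p_jq_j|\le|q_i-\varrho_{ij}q_j|+|\varrho_{ij}-p_i\bar p_j| .
\]
Thus $\cL_V(g)\le CQ(p)$. By \eqref{eq:round} and \eqref{eq:Qp}, there is a unimodular $c$ with $\|q-cp\|_2\le C\|e\|_2/\tau$. For $j\in V$ we have $|\hat a_j-ca_j|\le100\tau|q_j-cp_j|+|e_j|$. Therefore
\begin{equation}\label{eq:linear}
\|\hat a-A_V(cx)\|_2\le C\|e\|_2 .
\end{equation}

\smallskip
\textbf{Step 6: Analyze the convex program.}
Replacing $x$ by $cx$, we may assume $c=1$. By \eqref{eq:annulus} and $|V|\ge0.9m$, every unit vector $u\in T$ satisfies
\[
\|A_Vu\|_2\ge0.1\sqrt{0.88m}\ge\sqrt m/12 .
\]
Let $z$ be the output of (d), and let $h,D$ be as in Lemma \ref{lem:cone}. If $D\le2\sqrt k\|h\|_2$, then $\|h\|_1\le4\sqrt k\|h\|_2$, so $\|h\|_2\le r:=12\|A_Vh\|_2/\sqrt m$. The lemma therefore applies with this $r$. Minimality of $z$ and the triangle inequality give
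\[
\frac D{\sqrt k}+3r\le\frac{2\sigma_k(x)_1}{\sqrt k}+\frac{72}{\sqrt m}\|\hat a-A_Vx\|_2 .
\]
Together with \eqref{eq:linear}, this proves \eqref{eq:io}.

For the last assertions of the theorem, take $m\asymp k\log(en/k)$ and $b=\lceil C_0\mu^2k\log^4n/m\rceil$, or take $m\asymp k\log^4n$ and $b=1$.
\end{proof}

\begin{remark}
Theorem \ref{th:alg} also holds for the two-dimensional discrete Fourier transform. List the frequencies row by row. A difference of two positions in the list corresponds to at most two differences in the frequency group. The number of masks at most doubles, and the proof is unchanged.
\end{remark}

\end{document}
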